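\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3.2cm,bottom=3.2cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\de}{\partial}
\newcommand{\ds}{\displaystyle}
\DeclareMathOperator{\divergenza}{div}

\begin{document}

\title[A direct proof of the anisotropic Robin Faber-Krahn inequality]{A direct proof of the Faber-Krahn inequality for anisotropic Robin eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin eigenvalues, Faber-Krahn inequality, Wulff shape, coarea formula}
\subjclass[2020]{35P15, 35P30, 49Q20}

\begin{abstract}
We give a short proof that, among bounded Lipschitz domains of given measure, the Wulff shape is the only minimizer of the first Robin eigenvalue of the anisotropic $p$-Laplacian. The proof estimates the Rayleigh quotient of an arbitrary Sobolev function. It uses neither the eigenvalue equation in the domain nor any regularity theory, and it applies to every norm.
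\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, $1<p<+\infty$, $\beta>0$ and a norm $H$ on $\R^n$. To a bounded Lipschitz domain $\Omega\subset\R^n$, with outer normal $\nu$, we associate the number
\begin{equation}\label{eq:lambda}
\lambda_1(\Omega)=\min_{\substack{u\in W^{1,p}(\Omega)\\ u\ne0}}J(u),
\qquad
J(u)=\frac{\ds\int_\Omega [H(Du)]^p\,dx+\beta\int_{\de\Omega}|u|^pH(\nu)\,d\sigma}{\ds\int_\Omega|u|^p\,dx}.
\end{equation}
For smooth $H$, it is the first eigenvalue of the Robin problem
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{ll}
-\divergenza\big([H(Du)]^{p-1}H_\xi(Du)\big)=\lambda|u|^{p-2}u&\text{in }\Omega,\\[.2cm]
{[H(Du)]}^{p-1}H_\xi(Du)\cdot\nu+\beta H(\nu)|u|^{p-2}u=0&\text{on }\de\Omega.
\end{array}
\right.
\end{equation}
We are concerned with the domains of prescribed measure for which $\lambda_1(\Omega)$ is least.

When $H$ is the Euclidean norm, these domains are the balls. For $p=2$, the inequality is due to Bossel \cite{bos} in the plane and to Daners \cite{da} in all dimensions, and uniqueness was studied in \cite{dk}. General $p$ was treated by Dai and Fu \cite{df} and by Bucur and Daners \cite{bd}, who also simplified the earlier proofs considerably. A different approach, through free discontinuity problems, was developed by Bucur and Giacomini \cite{bg1,bg2}. In the plane, with $p=2$, the inequality also follows from a Talenti comparison; see \cite{ant}, and \cite{san} for the anisotropic version.

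For norms which are $C^2$ away from the origin and satisfy strict convexity and ellipticity conditions, Della Pietra and Gavitone \cite{dpg} proved that
\begin{equation}\label{eq:fkintro}
\lambda_1(\Omega)\ge\lambda_1(\W_R),
\end{equation}
where $\W_R$ is the Wulff shape with the same measure as $\Omega$, and that equality holds only for the translates of $\W_R$. Their argument follows \cite{bd}. One first shows that the first eigenfunction is positive, of class $C^{1,\alpha}$ and continuous up to the boundary. Then one represents $\lambda_1(\Omega)$ by means of Bossel's functional on its level sets, selects suitable levels through a differential inequality, and compares with the radial eigenfunction. The recent weighted extensions \cite{cwz,dtt} also proceed by representation and selection.

Here we prove \eqref{eq:fkintro}, with its equality case, for every norm $H$. We need no regularity or positivity of eigenfunctions, no representation formula and no selection of levels. Given any $u\in W^{1,p}(\Omega)$, we build a concave function $\Psi$ with $0\le\Psi'\le\beta$, and we estimate the anisotropic total variation of $\Psi(|u|^p)$, extended by zero to $\R^n$. Young's inequality bounds it from above, and the isoperimetric inequality bounds it from below. Comparing the two bounds gives $J(u)\ge\lambda_1(\W_R)$.

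Several ingredients come from earlier work. The weight $b$ of Section~\ref{sec:radial} corresponds to the function $\beta_r$ of \cite{bd,dpg}, and transplanting it to level sets of equal measure is the idea of Bossel and Daners. Our main estimate may be read as their comparison integrated over all levels; the appropriate power of the level is already visible in \cite[Theorem 3.2]{bd}, and related bounds for the eigenvalue deficit are in \cite{bfnt}. Regarding the zero extension of $|u|^p$ as a $BV$ function is the point of view of \cite{bg1,bg2}, and applying an $L^1$ inequality to a nonlinear function of $u$ is a classical device of Maz'ya and Cheeger \cite{maz,che}. The observation that seems to be new is that, once integrated, the comparison no longer requires $u$ to solve an equation.

Section~\ref{sec:notation} lists the standard facts on anisotropic perimeter that we use. In Section~\ref{sec:radial} we construct the weight $b$, and in Section~\ref{sec:bound} we prove the lower bound for $J$. The Faber-Krahn inequality is stated and deduced in Section~\ref{sec:main}.

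\section{Notation and preliminaries}\label{sec:notation}

We write $p'=p/(p-1)$, and $\sigma$ for the $(n-1)$-dimensional Hausdorff measure. Boundary values are understood as traces. The polar norm of $H$ and the Wulff shapes are
\[
H^o(x)=\sup_{\xi\ne0}\frac{x\cdot\xi}{H(\xi)},\qquad
\W_r=\{x\in\R^n\colon H^o(x)<r\},\quad r\ge0.
\]
With $\kappa_n=|\W_1|$ we have $|\W_r|=\kappa_nr^n$. Therefore, for Borel functions $f\ge0$,
\begin{equation}\label{eq:polar}
\int_{\W_r}f(H^o(x))\,dx=n\kappa_n\int_0^rf(s)s^{n-1}\,ds.
\end{equation}
If $H^o$ is differentiable at $x\neq0$, then $DH^o(x)\cdot y\le H^o(y)$ for all $y$, with equality for $y=x$. Since $H$ is the polar of $H^o$, this gives
\begin{equation}\label{eq:eik}
H(DH^o)=1\quad\text{a.e. in }\R^n.
\end{equation}

The anisotropic perimeter of a bounded measurable set $E\subset\R^n$ is
\[
P_H(E)=\sup\left\{\int_E\divergenza X\,dx\colon X\in C^1_c(\R^n;\R^n),\ H^o(X)\le1\right\}.
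\]
It equals $\int_{\de E}H(\nu)\,d\sigma$ when $E$ is a Lipschitz domain. Being a supremum of continuous functionals, it is lower semicontinuous under $L^1$ convergence of sets. We use two classical results, both valid for every norm.

\medskip
\noindent\emph{Coarea formula} (see \cite{ab} and \cite[Chapter 3]{afp}). If $g\in W^{1,1}(\Omega)$ is nonnegative, then
\begin{equation}\label{eq:coarea}
\int_\Omega H(Dg)\,dx+\int_{\de\Omega}g\,H(\nu)\,d\sigma
=\int_0^{\infty}P_H\big(\{x\in\Omega\colon g(x)>s\}\big)\,ds.
\end{equation}
This is the coarea formula in $BV(\R^n)$ for the zero extension of $g$, whose anisotropic total variation is the left-hand side. Note that the perimeters are taken in $\R^n$, not relative to $\Omega$.

\medskip
\noindent\emph{Isoperimetric inequality} (see \cite{fm,fmp}). If $E$ is bounded and $|E|=|\W_r|>0$, then
\begin{equation}\label{eq:isop}
P_H(E)\ge P_H(\W_r)=n\kappa_nr^{n-1},
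\end{equation}
with equality if and only if $E$ is a translate of $\W_r$ up to a null set.

\medskip
Finally, the minimum in \eqref{eq:lambda} is attained, by Rellich's theorem and the weak lower semicontinuity of the numerator of $J$, which is convex and continuous on $W^{1,p}(\Omega)$. The minimum is positive: if the numerator vanishes at $u$, then the zero extension of $u$ has null distributional gradient, so $u=0$.

\section{The radial case}\label{sec:radial}

We need two elementary facts about Wulff shapes. The first is the usual dilation argument, as in \cite{bd,dpg}.

\begin{lemma}\label{lem:mono}
The function $r\mapsto\lambda_1(\W_r)$ is strictly decreasing on $]0,+\infty[$.
\end{lemma}

\begin{proof}
Let $\tau>1$. Replacing $v(x)$ on $\W_r$ by $v(x/\tau)$ on $\W_{\tau r}$ multiplies the gradient part of the quotient $J$ by $\tau^{-p}$ and the boundary part by $\tau^{-1}$. Hence $\lambda_1(\W_{\tau r})\le\tau^{-1}\lambda_1(\W_r)<\lambda_1(\W_r)$.
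\end{proof}

The second provides the weight. Equation \eqref{eq:riccati} below is the integrated Riccati equation satisfied by $(-z'/z)^{p-1}$, where $z$ is the profile of a positive radially decreasing solution of \eqref{eq:pde}. We solve it directly by monotone iteration, which yields the monotonicity of the solution at the same time.

\begin{lemma}\label{lem:b}
Let $R>0$ and $\lambda=\lambda_1(\W_R)$. There is a continuous nondecreasing function $b\colon[0,R]\to[0,\beta]$, vanishing only at $0$, such that
\begin{equation}\label{eq:weight}
b(r)\,P_H(\W_r)=\int_{\W_r}\big[\lambda+(p-1)\,b(H^o(y))^{p'}\big]\,dy,\qquad 0\le r\le R.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:polar} and \eqref{eq:isop}, identity \eqref{eq:weight} is equivalent to
\begin{equation}\label{eq:riccati}
r^{n-1}b(r)=\int_0^r\big[\lambda+(p-1)\,b(s)^{p'}\big]s^{n-1}\,ds.
\end{equation}
For a nondecreasing function $f\colon[0,+\infty[\,\to[0,\beta]$, put
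\[
Tf(r)=\min\left\{\beta,\ r\int_0^1\big[\lambda+(p-1)f(\tau r)^{p'}\big]\tau^{n-1}\,d\tau\right\}.
\]
Then $Tf$ is a function of the same kind, and $f_1\le f_2$ implies $Tf_1\le Tf_2$. So the iterates $T^k0$ increase to a nondecreasing function $b$, and $b=Tb$ by monotone convergence. The second term in the minimum defining $Tb$ is $r^{1-n}$ times the right-hand side of \eqref{eq:riccati}, and it is $O(r)$. Hence $b$ is continuous and $b(0)=0$; moreover $b(r)\ge\min\{\beta,\lambda r/n\}$. Let $\rho>0$ be the first point at which $b=\beta$. Then \eqref{eq:riccati} holds on $[0,\rho]$, and it only remains to show that $\rho\ge R$.

Set $z(r)=\exp\big(-\int_0^rb^{p'-1}ds\big)$, so that $|z'|^p=b^{p'}z^p$. By \eqref{eq:riccati},
\[
\big(r^{n-1}b\,z^p\big)'=r^{n-1}\big[\lambda+(p-1)b^{p'}-p\,b^{p'}\big]z^p=r^{n-1}\big(\lambda z^p-|z'|^p\big)\quad\text{in }]0,\rho[,
\]
and therefore
\[
\int_0^\rho|z'|^pr^{n-1}\,dr+\beta\rho^{n-1}z(\rho)^p=\lambda\int_0^\rho z^pr^{n-1}\,dr.
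\]
In view of \eqref{eq:polar}, \eqref{eq:eik} and \eqref{eq:isop}, this says that the Lipschitz function $z(H^o(x))$ has quotient $J$ equal to $\lambda$ on $\W_\rho$. Thus $\lambda_1(\W_\rho)\le\lambda=\lambda_1(\W_R)$, and Lemma~\ref{lem:mono} gives $\rho\ge R$.
\end{proof}

\section{A lower bound for $J(u)$}\label{sec:bound}

Let $u$ be any function in $W^{1,p}(\Omega)$ with $\int_\Omega|u|^p\,dx=1$. For $t\ge0$, define the set $U_t$ and the radius $r(t)\ge0$ by
\[
U_t=\{x\in\Omega\colon|u(x)|^p>t\},\qquad|\W_{r(t)}|=|U_t|.
\]
The function $r$ is nonincreasing and right-continuous, and it tends to $0$ at infinity. We put $R_0=r(0)>0$.

\begin{prop}\label{prop:bound}
Let $b$ be the function given by Lemma~\ref{lem:b} for the radius $R_0$. Then
\begin{equation}\label{eq:bound}
J(u)\ge\lambda_1(\W_{R_0})+\int_0^\infty b(r(t))\big[P_H(U_t)-P_H(\W_{r(t)})\big]\,dt.
\end{equation}
\end{prop}

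\begin{proof}
Write $\lambda=\lambda_1(\W_{R_0})$ and $w=|u|^p\in W^{1,1}(\Omega)$, and set
\[
\psi(t)=b(r(t)),\qquad \Psi(t)=\int_0^t\psi(s)\,ds,\qquad K=(p-1)\int_\Omega\psi(w)^{p'}w\,dx.
\]
Since $0\le\psi\le\beta$, the number $K$ is finite. Thus \eqref{eq:bound} follows by subtraction from the two inequalities
\begin{align}
\int_0^\infty\psi(t)\,P_H(U_t)\,dt&\le J(u)+K,\label{eq:upper}\\
\int_0^\infty\psi(t)\,P_H(\W_{r(t)})\,dt&\ge\lambda+K.\label{eq:lower}
\end{align}

To prove \eqref{eq:upper}, consider $g=\Psi(w)$. As $\psi$ is bounded and monotone, $\Psi$ is Lipschitz and $\Psi'=\psi$ outside a countable set. Since $Dw=0$ a.e. on each set $\{w=t\}$, the chain rule gives $g\in W^{1,1}(\Omega)$ and $Dg=\psi(w)Dw$ a.e. By Young's inequality,
\[
H(Dg)=p\,\psi(w)|u|^{p-1}H(Du)\le[H(Du)]^p+(p-1)\psi(w)^{p'}w\quad\text{a.e. in }\Omega.
\]
On $\de\Omega$ we have $g\le\beta|u|^p$, because $\Psi(t)\le\beta t$. Hence the left-hand side of \eqref{eq:coarea} is at most $J(u)+K$. Now let $M=\operatorname{ess\,sup}w\in\,]0,+\infty]$. The function $\psi$ is positive for $t<M$ and zero for $t\ge M$. So $g\le\Psi(M)$, and $\{g>\Psi(t)\}=U_t$ for $t<M$. The substitution $s=\Psi(t)$ turns the right-hand side of \eqref{eq:coarea} into $\int_0^\infty\psi(t)P_H(U_t)\,dt$, and \eqref{eq:upper} follows.

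To prove \eqref{eq:lower}, we use the convex symmetrization of $w$ (see \cite{aflt}), that is,
\[
w^\star(y)=\min\{t\ge0\colon r(t)\le H^o(y)\},\qquad y\in\W_{R_0}\setminus\{0\}.
\]
By its definition, $r(w^\star)\le H^o$, and so $\psi(w^\star)\le b(H^o)$. Also by definition, $\{w^\star>t\}=\W_{r(t)}\setminus\{0\}$ for all $t\ge0$. Hence $w$ and $w^\star$ are equimeasurable: $\int_\Omega F(w)\,dx=\int_{\W_{R_0}}F(w^\star)\,dy$ for every Borel function $F\ge0$ with $F(0)=0$. Using \eqref{eq:weight}, Fubini's theorem and these two facts, we get
\begin{align*}
\int_0^\infty\psi(t)\,P_H(\W_{r(t)})\,dt
&=\int_0^\infty\int_{\{w^\star>t\}}\big[\lambda+(p-1)\,b(H^o)^{p'}\big]\,dy\,dt\\
&=\int_{\W_{R_0}}\big[\lambda+(p-1)\,b(H^o)^{p'}\big]w^\star\,dy\\
&\ge\int_{\W_{R_0}}\big[\lambda+(p-1)\,\psi(w^\star)^{p'}\big]w^\star\,dy=\lambda+K.
\end{align*}
The integral in the second line is finite, so the subtraction above is legitimate.
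\end{proof}

\section{Main result}\label{sec:main}

The following statement contains \cite[Theorem 6.1]{dpg}, since the functions $H$ allowed there are norms.

\begin{theo}
Let $n\ge2$, $1<p<+\infty$, $\beta>0$, and let $H$ be any norm on $\R^n$. If $\Omega\subset\R^n$ is a bounded Lipschitz domain and $|\W_R|=|\Omega|$, then
\[
\lambda_1(\Omega)\ge\lambda_1(\W_R),
\]
with equality if and only if $\Omega=x_0+\W_R$ for some $x_0\in\R^n$.
\end{theo}

\begin{proof}
Let $u$ be a minimizer in \eqref{eq:lambda} with $\int_\Omega|u|^p\,dx=1$, and keep the notation of Section~\ref{sec:bound}. Then $R_0\le R$, and the integrand in \eqref{eq:bound} is nonnegative by \eqref{eq:isop}. Proposition~\ref{prop:bound} and Lemma~\ref{lem:mono} give
\[
\lambda_1(\Omega)=J(u)\ge\lambda_1(\W_{R_0})\ge\lambda_1(\W_R).
\]

Suppose that $\lambda_1(\Omega)=\lambda_1(\W_R)$. Then $R_0=R$ by Lemma~\ref{lem:mono}, that is, $|\Omega\setminus U_0|=0$. Moreover, the integral in \eqref{eq:bound} vanishes. Since $b(r(t))>0$ for small $t$, there is a sequence $t_k\searrow0$ such that $P_H(U_{t_k})=P_H(\W_{r(t_k)})\le P_H(\W_R)$. The sets $U_{t_k}$ increase to $U_0$, so by lower semicontinuity
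\[
P_H(\Omega)\le\liminf_{k\to\infty}P_H(U_{t_k})\le P_H(\W_R).
\]
By the equality case of \eqref{eq:isop}, $\Omega$ differs from some $x_0+\W_R$ by a null set. These two open sets then have the same closure. Being Lipschitz, each is the interior of its closure, and so they coincide. The converse holds because $\lambda_1$ is invariant under translations.
\end{proof}

\end{document}
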